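\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand\PG{\mathrm{PG}}
\newcommand\Q{\mathrm{Q}}
\newcommand\mO{\mathrm{O}}
\newcommand\fq{\mathbb{F}_q}
\newcommand\cK{\mathcal{K}}
\newcommand\cX{\mathcal{X}}
\newcommand\cV{\mathcal{V}}
\newcommand\tr{\mathrm{tr}}

\title{Improved degree bounds for the classification of ovoids of $Q(4,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every ovoid of the parabolic quadric $Q(4,q)$, $q=p^h$, is described by a polynomial $f(X,Y)$ over $\fq$. Bartoli and Durante proved that the ovoid is an elliptic quadric or a Kantor ovoid if the degree $d$ of $f$ satisfies $q>6.3(d+1)^{13/3}$. We obtain the same conclusion for $q\ge (d^2-d+1)^2$, hence for all $d\le q^{1/4}$. We then go beyond the range of the Weil bound. The condition $q\ge 2(d+2)^3$ suffices unless $f$ is a polynomial in $Y^p$ up to terms of markedly smaller degree in $Y$; in particular it suffices if $p\nmid\deg_Yf$. For $q$ even and $\deg_Yf$ odd, $\deg_Yf\le\sqrt q+1$ suffices. The cubic bound rests on a linear bound for the dimension of the Albanese variety of a surface attached to $f$.
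\end{abstract}

\section{Introduction}\label{Sec:Intro}

Let $q=p^h$, with $p$ prime, and let $\tr$ be the absolute trace of $\fq$. We take as a model of the parabolic quadric $Q(4,q)$ of $\PG(4,q)$ the quadric
\[
\Q:\ X_0X_4+X_1X_3+X_2^2=0 .
\]
An \emph{ovoid} of $\Q$ is a set of points meeting each line of $\Q$ exactly once or, equivalently, a set of $q^2+1$ pairwise non-collinear points of $\Q$. These objects correspond to symplectic spreads of $\PG(3,q)$ and, for $q$ even, to ovoids of $\PG(3,q)$; see \cite{Tha72}.

After a collineation, any ovoid has the form
\[
\mO_4(f)=\{(1,x,y,f(x,y),-y^2-xf(x,y)) : x,y\in\fq\}\cup\{(0,0,0,0,1)\},
\]
where $f\in\fq[X,Y]$ has degree less than $q$ in each variable and $f(0,0)=0$. Such a set is an ovoid exactly when
\begin{equation}\label{Eq:ovoid}
(y_1-y_2)^2+(x_1-x_2)\big(f(x_1,y_1)-f(x_2,y_2)\big)\neq0
\end{equation}
for all distinct $(x_1,y_1),(x_2,y_2)\in\fq^2$. We write $f_X$ and $f_Y$ for the partial derivatives of $f$, and throughout we put
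\[
f=\sum_{j=0}^{n}c_j(X)Y^j,\qquad d=\deg f,\qquad n=\deg_Yf,\qquad m=\deg_Yf_Y .
\]

If $q$ is prime, every ovoid is an elliptic quadric \cite{BGS}. For arbitrary $q$, the best classification by degree that we know of is the following.

\begin{theorem}[Bartoli and Durante \cite{BD}]\label{Th:BD}
If $q>6.3(d+1)^{13/3}$ and $\mO_4(f)$ is an ovoid, then it is an elliptic quadric or a Kantor ovoid.
\end{theorem}

Its proof applies the Cafure--Matera form \cite{CM} of the Lang--Weil bound to the threefold defined by the left-hand side of \eqref{Eq:ovoid}. The method has since been carried over to other quadrics \cite{BDG,BDGT}. Estimates of this general kind give no lower bound when $q$ is below roughly $d^4$; see \cite{Slavov}. The exponent $4$ is also the one found in the analogous results on permutation polynomials \cite{vzG} and o-polynomials \cite{CS}. Our result reaches this exponent for every $f$, and passes it under a hypothesis on $f_Y$.

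\begin{maintheorem}
Suppose that at least one of the following conditions is satisfied:
\begin{enumerate}
\item[\rm(A)] $q\ge(d^2-d+1)^2$;
\item[\rm(B)] $p>2$, $q\ge2(d+2)^3$, and either $p\nmid n$ or $m\ge\frac{p+1}{2p}\,n$;
\item[\rm(C)] $p=2$, $q\ge(n-1)^2$, and $n$ is odd;
\item[\rm(D)] $n\le2$.
\end{enumerate}
If $\mO_4(f)$ is an ovoid of $\Q$, then it is one of the following.
\begin{enumerate}
\item An elliptic quadric with $p=2$ and $f=aX+bY$, where $b\ne0$ and $\tr(a/b^2)=1$.
\item An elliptic quadric $(j=0)$ or a Kantor ovoid $(0<j<h)$ with $p>2$ and $f=bY+\frac{b^2}{4}X-cX^{p^j}$, where $c$ is a non-square.
\end{enumerate}
\end{maintheorem}

Since $(d^2-d+1)^2\le d^4$, part (A) alone improves Theorem \ref{Th:BD} for every $d$. Parts (C) and (D) place no restriction on the degree in $X$.

For (A) and (B) we use a curve and a surface which are sections of the threefold of \cite{BD}. The second term of the Lang--Weil estimate is governed by the Albanese variety \cite{LW,GL}, whose dimension can be of order $d^2$ for a surface of degree $d$. The main new point is that for our surface this dimension is at most $d-2$. The remaining terms are controlled by the Betti number bound of Wan and Zhang \cite{WZ}. Part (C) is derived from the power sums underlying Glynn's criterion for ovals \cite{Glynn}. Part (D) is close to known characterizations of ovoids by their conics \cite{Brown,GJT}. We claim no novelty for it, and include a proof because the other parts are reduced to it.

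Table \ref{Table} gives the degrees of the known ovoids not appearing in the Main Theorem; see \cite{BD} for their sources. There $c$ is a non-square.

\begin{table}[ht]
\centering
\caption{The other known ovoids of $Q(4,q)$.}\label{Table}
\medskip
\begin{tabular}{|l|c|c|c|}
\hline
Name & $f(x,y)$ & $q$ & $d$\\
\hline
Penttila--Williams & $-x^9-y^{81}$ & $3^5$ & $81$\\
Thas--Payne & $-cx-(x/c)^{1/9}-y^{1/3}$ & $3^h$, $h>2$ & $q/3$\\
Ree--Tits slice & $-x^{2\sigma+3}-y^{\sigma}$, $\sigma=\sqrt{3q}$ & $3^h$, $h>1$ odd & $2\sqrt{3q}+3$\\
Tits & $x^{\sigma+1}+y^{\sigma}$, $\sigma=\sqrt{2q}$ & $2^h$, $h>1$ odd & $\sqrt{2q}+1$\\
\hline
\end{tabular}
\end{table}

The last two rows show that the best possible hypothesis on $d$ alone would have the form $q\ge Cd^2$. We do not prove that such a hypothesis suffices. For unrestricted $f$ our exponent is $4$.

Section \ref{Sec:Proof} contains the proof of the Main Theorem. In Section \ref{Sec:Cons} we derive two consequences and describe the case left open.

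\section{Proof of the main theorem}\label{Sec:Proof}

Let $k$ be an algebraic closure of $\fq$. The genus of a curve always means its geometric genus. We begin with the results that we quote.

\begin{theorem}[\cite{AP}]\label{Th:AP}
An absolutely irreducible curve of degree $\delta$ in $\PG(2,q)$ has at least $q+1-(\delta-1)(\delta-2)\sqrt q$ rational points.
\end{theorem}

\begin{theorem}[{\cite[\S1.2]{WZ}}]\label{Th:WZ}
Let $\cV\subset\mathbb A^N_k$ be a hypersurface of degree at most $\delta$, and let $\ell\ne p$ be a prime. Then $\sum_i\dim H^i_c(\cV,\overline{\mathbb Q}_\ell)\le(\delta+1)^N$.
\end{theorem}

\begin{theorem}[Genus inequality; see \cite{GMP}]\label{Th:genus}
Let $\Omega$ be an algebraically closed non-archimedean valued field with residue field $k$, and let $F/\Omega$ be a function field in one variable of genus $g$. Consider finitely many distinct extensions to $F$ of the absolute value of $\Omega$, with residue fields transcendental over $k$. These residue fields are function fields in one variable over $k$, and the sum of their genera is at most $g$.
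\end{theorem}

\begin{theorem}\label{Th:directions}
Let $g:\fq\to\fq$ satisfy $g(0)=0$, and let $\mathcal D$ be the set of the quotients $(g(x)-g(x'))/(x-x')$ with $x\neq x'$.
\begin{enumerate}
\item[\rm(i)] {\rm\cite{Carlitz}} If $q$ is odd, $g(1)=1$ and $\mathcal D$ consists of nonzero squares, then $g(x)=x^{p^j}$ for some $j$.
\item[\rm(ii)] {\rm\cite{Ball}} If $q$ is even and $|\mathcal D|\le q/2$, then $g$ is additive.
\end{enumerate}
\end{theorem}

The next lemma combines Theorem \ref{Th:WZ} with the description of the second Lang--Weil term in \cite{LW,GL}.

\begin{lemma}\label{Lemma:count}
Let $\cV\subset\mathbb A^3$ be an absolutely irreducible surface over $\fq$ of degree at most $\delta$. Let $g$ be the dimension of the Albanese variety of a smooth projective model of $\cV$. Then
\[
\#\cV(\fq)\ge q^2-2g\,q^{3/2}-\big((\delta+1)^3-1\big)q .
\]
\end{lemma}

\begin{proof}
Choose a smooth projective model defined over $\fq$. Its first and third Betti numbers equal $2g$, and its number of $\mathbb F_{q^r}$-points differs from that of $\cV$ by $O(q^r)$. By Deligne's theorem \cite{Deligne},
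\[
\#\cV(\mathbb F_{q^r})=q^{2r}-\sum_{i=1}^{2g}\omega_i^r+O(q^r)\qquad(r\to\infty),\qquad |\omega_i|=q^{3/2}.
\]
On the other hand, the trace formula and Theorem \ref{Th:WZ} give $\#\cV(\mathbb F_{q^r})=\sum_\lambda e_\lambda\lambda^r$ for all $r\geq1$. Here the $\lambda$ are distinct complex numbers and the $e_\lambda$ are integers with $\sum|e_\lambda|\le(\delta+1)^3$.

A linear combination of $r$-th powers of distinct numbers is $O(q^r)$ only if all the numbers that occur have modulus at most $q$. Hence the terms with $|\lambda|>q$ add up to exactly $q^{2r}-\sum\omega_i^r$. The other terms have total multiplicity at most $(\delta+1)^3-1$. Now take $r=1$.
\end{proof}

In even characteristic we need the following well-known property; see \cite{Tha72}.

\begin{lemma}\label{Lemma:twotoone}
Let $p=2$ and let $\mO_4(f)$ be an ovoid. For all $x\in\fq$ and $\lambda\in\fq^*$, each fibre of the map $y\mapsto f(x,y)+\lambda y^2$ has size $0$ or $2$.
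\end{lemma}

\begin{proof}
Dropping the coordinate $X_2$ maps $\Q$ bijectively onto $\PG(3,q)$. It sends the lines of $\Q$ onto the totally isotropic lines of the form $X_0X_4'+X_4X_0'+X_1X_3'+X_3X_1'$.

Let $L$ be a non-isotropic line, and let $N$ be the number of points of the ovoid on $L\cup L^\perp$. Each of the $(q+1)^2$ lines meeting both $L$ and $L^\perp$ is totally isotropic, so it contains one point of the ovoid. Thus $(q+1)^2=(q^2+1-N)+(q+1)N$, and $N=2$. The two points are not orthogonal, so both lie on $L$ or both lie on $L^\perp$.

Finally, the fibre over $c$ corresponds to the points of the ovoid on the line joining $(1,x,c,xc)$ and $(0,0,\lambda,1+\lambda x)$, and this line is non-isotropic.
\end{proof}

We can now settle the case $n\le 2$. The rest of the section will show that each of (A), (B), (C) forces $n\le2$.

\begin{proposition}\label{Prop:small}
If $n\le2$ and $\mO_4(f)$ is an ovoid, then $f$ is as in the conclusion of the Main Theorem.
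\end{proposition}

\begin{proof}
For $x_1\ne x_2$ in $\fq$, put $\lambda=1/(x_1-x_2)$. By \eqref{Eq:ovoid}, the polynomial
\[
F(Y_1,Y_2)=\lambda(Y_1-Y_2)^2+f(x_1,Y_1)-f(x_2,Y_2)
\]
has no zeros in $\fq^2$.

Let $p>2$. A non-degenerate binary quadratic form takes every value of $\fq$, so the quadratic part of $F$ is degenerate. This means that
\[
c_2(x_1)-c_2(x_2)=(x_1-x_2)\,c_2(x_1)c_2(x_2).
\]
If $c_2(x_1)\neq0$, the choice $x_2=x_1+1/c_2(x_1)$ gives a contradiction, so $c_2=0$. As a polynomial in $Y_1-Y_2$ and $Y_2$, $F$ is now linear in $Y_2$ with coefficient $c_1(x_1)-c_1(x_2)$. Hence $c_1$ is a constant $b$.

The discriminant $b^2-4\lambda(c_0(x_1)-c_0(x_2))$ must be a non-square. So all difference quotients of $g=b^2X/4-c_0$ are non-squares, and Theorem \ref{Th:directions}(i), applied to $g/g(1)$, gives $g=cX^{p^j}$ with $c$ a non-square. The collineation of $\Q$ given by
\[
X_2\mapsto X_2+bX_1/2,\qquad X_3\mapsto X_3-bX_2-b^2X_1/4
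\]
takes $\mO_4(f)$ to $\mO_4(-cX^{p^j})$, which is an elliptic quadric or a Kantor ovoid.

Let $p=2$. If $c_2(x)\ne0$ for some $x$, then $q>2$, and $y\mapsto f(x,y)+c_2(x)y^2$ is bijective or constant, contrary to Lemma \ref{Lemma:twotoone}. So $c_2=0$, and the same lemma shows that $c_1$ has no zeros in $\fq$. The image of $y\mapsto\lambda y^2+c_1(x)y$ is $\{u:\tr(\lambda u/c_1(x)^2)=0\}$. Since $F$ is not surjective, these images coincide for $x_1$ and $x_2$, so $c_1$ is a constant $b\neq0$.

All difference quotients of $g=c_0/b^2$ then have trace $1$. By Theorem \ref{Th:directions}(ii), $g=\sum_{i=0}^{h-1}g_iX^{2^i}$, and
\[
1=\tr(g(x)/x)=\tr(g_0)+\sum_{i=1}^{h-1}\sum_{j=0}^{h-1}g_i^{2^j}x^{2^j(2^i-1)}\qquad(x\in\fq^*).
\]
The exponents $2^j(2^i-1)$ are nonzero and pairwise distinct modulo $q-1$. Hence $g_i=0$ for $i>0$ and $\tr(g_0)=1$. The ovoid lies in a hyperplane, so it is an elliptic quadric.
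\end{proof}

\begin{proposition}\label{Prop:A}
If $n\ge3$ and $q\ge(d^2-d+1)^2$, then $\mO_4(f)$ is not an ovoid.
\end{proposition}

\begin{proof}
Choose $\xi\in\fq$ with $c_n(\xi)\ne0$, and put $F=Y^2+(X-\xi)(f(X,Y)-f(\xi,0))$. The polynomial
\[
U^nF(X,1/U)=U^{n-2}+(X-\xi)\big(c_n(X)+c_{n-1}(X)U+\cdots\big)
\]
is not divisible by $U$ and has a simple zero at $(X,U)=(\xi,0)$. Only one absolutely irreducible factor vanishes at this rational point, so that factor is defined over $\fq$. Therefore $F$ has an absolutely irreducible factor over $\fq$, of degree at most $d+1$.

If $\mO_4(f)$ were an ovoid, the corresponding plane curve would have at most one affine rational point, and at most $d+1$ points at infinity. Theorem \ref{Th:AP} would give $q-d(d-1)\sqrt q\le d+1$. But the left-hand side is at least $\sqrt q\ge d^2-d+1>d+1$, because $d\geq3$.
\end{proof}

\begin{proposition}\label{Prop:C}
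Let $p=2$ and $q\ge(n-1)^2$. If $\mO_4(f)$ is an ovoid, then $c_j=0$ for every odd $j\ge3$.
\end{proposition}

\begin{proof}
Fix $x\in\fq$ and put $\phi=f(x,Y)$. It is enough to show that $\phi'$ is constant. Suppose not. Since $\phi'$ is a square, $\phi'=u^{2^r}$ with $r\ge1$ and $u'\ne0$. Put $s=2^r-1$. Then $s\le n-2$, and so $\deg\phi^s\le n(n-2)<q$.

Consider the Cartier operator $\kappa\big(\sum a_jY^j\big)=\sum a_{2j+1}^{1/2}Y^j$. It satisfies $\kappa(P)^2=P'$ and $\kappa(R^2P)=R\,\kappa(P)$; in particular $\kappa(\phi)=u^{2^{r-1}}$. We claim that
\[
\kappa^i(\phi^{2^i-1})=u^{2^r-2^{r-i}}\qquad(0\le i\le r).
\]
This is clear for $i=0$. If it holds for some $i<r$, then $2^r-2^{r-i}$ is even and
\[
\kappa^{i+1}(\phi^{2^{i+1}-1})=\kappa\big(\phi\,u^{2^r-2^{r-i}}\big)=u^{2^{r-1}-2^{r-i-1}}u^{2^{r-1}}=u^{2^r-2^{r-i-1}} .
\]
It follows that $\kappa^{r+1}(\phi^s)=u^{2^{r-1}-1}\kappa(u)\ne0$. So $\phi^s$ contains a monomial $Y^j$ with $j\equiv-1\pmod{2^{r+1}}$.

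As $j<q$, the number $2^{r+1}$ divides $q$, and $e=(q-1-j)/2$ is a non-negative multiple of $2^r$. Hence $\binom{s+e}{s}$ is odd, and $s+e\le q/2-1$. By Lemma \ref{Lemma:twotoone}, the sum $\sum_{y\in\fq}(\phi(y)+\lambda y^2)^{s+e}$ vanishes for all $\lambda\in\fq^*$. Its degree in $\lambda$ is less than $q-1$, so its coefficient of $\lambda^e$ is zero:
\[
\sum_{y\in\fq}\phi(y)^sy^{q-1-j}=0 .
\]
The polynomial being summed has degree less than $2(q-1)$. The sum therefore equals the coefficient of $Y^j$ in $\phi^s$, a contradiction.
\end{proof}

We turn to (B). If $p>2$, $n\ge3$ and $p\nmid n$, then $m=n-1\ge\frac{p+1}{2p}n$. Thus, up to and including Proposition \ref{Prop:B}, we assume that
\begin{equation}\label{Eq:hyp}
p>2,\qquad n\ge3,\qquad pm\ge\tfrac{p+1}{2}\,n,\qquad q\ge2(d+2)^3 .
\end{equation}
In particular $2m>n$ and $m\ge2$.

Let $\Omega_\infty$ be an algebraic closure of $k((1/z))$, with its absolute value, and consider the plane curve $f(X,Y)=z$ over $\Omega_\infty$. Call $\xi\in k$ \emph{bad} if, on the function field of some component of this curve, the absolute value of $\Omega_\infty$ has an extension with $|X-\xi|<1$ whose residue field is a function field of positive genus. The genera of the components add up to at most $(d-1)(d-2)/2$. By Theorem \ref{Th:genus}, this also bounds the number of bad elements.

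By \eqref{Eq:hyp} there is thus a $\xi\in\fq$ which is not bad and satisfies $c_n(\xi)c_{m+1}(\xi)\neq0$. Replacing $f(X,Y)$ by $f(X+\xi,Y)$ changes neither the validity of \eqref{Eq:ovoid} nor $d,n,m$, and the normalization $f(0,0)=0$ will not be used. So we may assume that
\begin{equation}\label{Eq:zero}
0\text{ is not bad},\qquad c_n(0)\,c_{m+1}(0)\ne0 .
\end{equation}
Define
\begin{align*}
G(T,Y_1,Y_2)&=(Y_2-Y_1)^2+T\big(f(T,Y_2)-f(0,Y_1)\big),\\
H(T,Y,A)&=T^{-2}\,G(T,Y,Y+TA).
\end{align*}
Then $H$ is a polynomial, and
\begin{equation}\label{Eq:H0}
H(0,Y,A)=A^2+f_Y(0,Y)A+f_X(0,Y).
\end{equation}
Since $\deg_Yf_X\le n<2m$, the discriminant of \eqref{Eq:H0} has degree exactly $2m$.

\begin{proposition}\label{Prop:irred}
The polynomial $G$ has a factor $G_1\in\fq[T,Y_1,Y_2]$, of degree at least $n-1$ in $Y_1,Y_2$, which is absolutely irreducible and remains irreducible in $\overline{k(T)}[Y_1,Y_2]$.
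\end{proposition}

\begin{proof}
Put $K=k((T))$ and $\Lambda=k((1/Y_1))((T))$, and regard $G$ as a polynomial in $Y_2$ over $\Lambda$. Its $T$-adic Newton polygon has a side from $(2,0)$ to $(n,1)$. So $G$ has an irreducible factor $R\in\Lambda[Y_2]$ of degree $n-2$, whose roots are not integral.

The discriminant of \eqref{Eq:H0}, at $Y=Y_1$, is a nonzero square in $k((1/Y_1))$. By Hensel's lemma, the other two roots of $G$ are $\eta_i=Y_1+Ta_i$, $i=1,2$, with $a_i\in k((1/Y_1))[[T]]$ reducing to the two roots of \eqref{Eq:H0}. Modulo $T$, the sum $a_1+a_2$ has degree $m$ in $Y_1$. We number the roots so that $a_1$ has degree at least $m$ modulo $T$.

Let $P$ be the irreducible factor of $G$ in $K[Y_1,Y_2]$ with $P(Y_1,\eta_1)=0$. Every finite extension $K'$ of $K$ is defined by an Eisenstein polynomial, which remains Eisenstein over $\Lambda$. Hence $\Lambda\otimes_KK'$ is a field. Since $K[Y_1,Y_2]/(P)$ embeds in $\Lambda$, the polynomial $P$ is irreducible over $\overline K$.

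As a polynomial in $Y_1,Y_2$, $G$ has degree $n$ and contains $Y_2^n$. So the total degree of $P$ equals its degree in $Y_2$, and we may take $P$ monic in $Y_2$. If $R$ did not divide $P$, then $P$ would be $Y_2-\eta_1$ or $(Y_2-\eta_1)(Y_2-\eta_2)$. Then $\eta_1$ or $\eta_1+\eta_2$ would be a polynomial over $K$ of degree at most one in $Y_1$. This is impossible, since the coefficient of $T$ in each of them has degree at least $m\ge2$. Therefore $\deg P\ge n-1$.

Thus $G$ has an irreducible factor of degree at least $n-1$ over $\overline K$, and hence over $\overline{k(T)}$. Let $G_1$ be the irreducible factor of $G$ in $\fq[T,Y_1,Y_2]$ that it divides. The irreducible factors of $G_1$ over $\overline{k(T)}$ are conjugate, so they have the same degree. As $2(n-1)>n$, there is only one, and it is simple. Finally, the coefficients of $G_1$ are coprime in $\fq[T]$, hence in $k[T]$, so $G_1$ is irreducible over $k$.
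\end{proof}

Let $\cV$ be the surface $G_1=0$ and let $\cK=k(t,y_1,y_2)$ be its function field. Put $v=y_2-y_1\neq0$, so that
\begin{equation}\label{Eq:rel}
v^2+t\big(f(t,y_2)-f(0,y_1)\big)=0 .
\end{equation}
Fix a smooth projective model $\cX$ of $\cV$ over $k$ on which $t$ is a morphism to $\mathbb P^1$. By Proposition \ref{Prop:irred}, $k(t)$ is algebraically closed in $\cK$, so the fibres of $t$ are connected.

Each irreducible component $E$ of the fibre $t=0$ defines an absolute value on $\cK$ with residue field $k(E)$. We normalize it by $|t|=1/2$, write $\widehat\cK$ for the completion, and put
\[
M=M(E)=\max\{|y_1|,|y_2|\}.
\]
We use Hensel's lemma in the following form, which is read off from the Newton polygon.
\begin{itemize}
\item[(H)] Let $L$ be a subfield of $\widehat\cK$ and let $P=\sum b_jU^j\in L[U]$ with $b_0b_1\ne0$. Put $\rho=|b_0/b_1|$, and suppose that $|b_j|\rho^{j-1}<|b_1|$ for all $j\ge2$. Then $P$ has exactly one root of absolute value at most $\rho$. This root has absolute value $\rho$ and lies in the closure of $L$.
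\end{itemize}

\begin{proposition}\label{Prop:outer}
If $M(E)>1$, then $E$ is a rational curve.
\end{proposition}

\begin{proof}
There are two cases.

(i) $|v|^2>|t|^2M^n$. Put $w=f(0,y_2)-f(0,y_1)$, and write $f(t,y_2)-f(0,y_2)=\sum_{i\ge1}\delta_it^i$. Here $\delta_i\in k[y_2]$ and $|\delta_i|\le M^n$. By \eqref{Eq:rel}, $t$ is a root of
\[
v^2+wU+\sum_{i\ge1}\delta_iU^{i+1}\in L[U],\qquad L=k(y_1,y_2).
\]
At $U=t$ the last sum has absolute value less than $|v|^2$. Hence $|v^2/w|=|t|$, and $|\delta_i||t|^i\le M^n|t|<|w|$ for all $i\geq1$. By (H), $t$ lies in the closure of $L$, so $k(E)$ is the residue field of $L$.

Now $L$ is the function field of the plane. Since $M>1$, the valuation is centred on the line at infinity, and its residue field has transcendence degree one. By Zariski's lemma \cite[\S8.3]{Liu}, it is the valuation of that line or of an exceptional curve of a sequence of point blow-ups. In either case $k(E)$ is rational.

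(ii) $|v|^2\le|t|^2M^n$. We show that the term $v^2$ in \eqref{Eq:rel} can be removed without changing the completion. We have $|v^2/t|\le|t|M^n<M^n$. By \eqref{Eq:rel} and $c_n(0)\ne0$, this forces $|y_1|=|y_2|=M$. Also $|v^2/t|\le M^2/|t|$, and multiplying the two bounds gives $|v^2/t|\le M^{n/2+1}$. Put $\rho=|v^2/t|\,M^{-m}$. Then
\begin{equation}\label{Eq:rho}
\rho/M\le M^{n/2-m}<1,\qquad \rho/|v|\le M^{n/2-m}<1,\qquad \rho/|t|\le M^{n-m}<M^m .
\end{equation}

Let $y\in\widehat\cK$ with $|y|=M$, and write $f(t,y+U)-f(t,y)=\sum_{j\ge1}b_jU^j$. We claim that
\begin{equation}\label{Eq:taylor}
|b_1|=M^m,\qquad |b_j|\rho^{j-1}<M^m\quad(j\ge2).
\end{equation}
The equality holds because $b_1=f_Y(t,y)$ and $c_{m+1}(0)\neq0$. Suppose that $j\geq2$ and $p\nmid j$. Then $p$ divides $\binom ij$ whenever $p$ divides $i$, so only the terms $c_i(X)Y^i$ with $i\le m+1$ contribute to $b_j$. Hence $|b_j|\rho^{j-1}\le M^m(\rho/M)^{j-1}<M^m$. If $p\mid j$, then $|b_j|\le M^{n-j}$, and by \eqref{Eq:rho} and \eqref{Eq:hyp}
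\[
|b_j|\rho^{j-1}\le M^{n-1}(\rho/M)^{p-1}\le M^{\frac{p+1}{2}n-1-(p-1)m}\le M^{m-1}.
\]
This proves \eqref{Eq:taylor}.

The polynomial $f(t,y_2+U)-f(0,y_1)$ has constant term $-v^2/t$. By \eqref{Eq:taylor} and (H), there is an $\eta\in\widehat\cK$ with
\[
f(t,\eta)=f(0,y_1),\qquad|\eta-y_2|=\rho .
\]
By \eqref{Eq:rho}, $|\eta|=M$, and $v'=\eta-y_1$ satisfies $|v'|=|v|$. Put $L=k(t,y_1,\eta)$. Then $y_2-\eta$ is a root of
\[
\frac{v'^2}{t}+\frac{2v'}{t}U+\frac1tU^2+f(t,\eta+U)-f(t,\eta)\in L[U].
\]
We have $|v'/t|\le M^{n/2}<M^m$ and $\rho/|t|<M^m$. So \eqref{Eq:taylor} shows that (H) applies to this polynomial, with the same $\rho$. Hence $y_2$ lies in the closure of $L$, and $k(E)$ is the residue field of $L$.

Put $z=f(0,y_1)$, so that $|z|>1$. The closure of $k(z)$ in $\widehat\cK$ is $k((1/z))$. Its algebraic closure, taken inside an algebraic closure of $\widehat\cK$, is a copy of $\Omega_\infty$ and contains $y_1$. Thus $L\subset\Omega_\infty(t,\eta)$, and the residue field of $\Omega_\infty(t,\eta)$ contains $k(E)$. In particular this residue field is transcendental over $k$, so $\Omega_\infty(t,\eta)$ is the function field of a component of $f(X,Y)=z$. Since $|t|<1$ and $0$ is not bad, the residue field has genus zero. By L\"uroth's theorem, $k(E)$ is rational.
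\end{proof}

\begin{proposition}\label{Prop:inner}
The genera of the components $E$ with $M(E)\le1$ add up to at most $m-1$.
\end{proposition}

\begin{proof}
We use Weierstrass preparation in the following form, which follows from Euclidean division, one power of $T$ at a time. Let $S$ be a ring, and let $P\in S[Z][[T]]$ be congruent modulo $T$ to a monic polynomial in $Z$. Then $P$ is the product of an element of $1+TS[Z][[T]]$ and a monic polynomial in $S[[T]][Z]$.

Apply this to $H$, with $S=k[Y]$ and $Z=A$, and complete the square. We get
\[
H=u_0\big((A+\beta)^2-D\big),\qquad u_0\in1+Tk[Y,A][[T]],\qquad \beta,D\in k[Y][[T]].
\]
By \eqref{Eq:H0}, $D$ has degree $2m$ modulo $T$. Apply preparation again, to a constant multiple of $D$. Since $p$ is odd, every element of $1+Tk[Y][[T]]$ is a square, so
\[
D=u^2D^*,\qquad u\in1+Tk[Y][[T]],\qquad D^*\in k[[T]][Y],\qquad \deg_YD^*=2m .
\]
None of these series depends on $E$. Let $\Omega_0$ be an algebraic closure of $k((t))$, and let $\mathcal H$ be the curve $W^2=D^*(t,Y)$ over $\Omega_0$.

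Now let $M(E)\le1$, and put $a=v/t$, so that $\cK=k(t,y_1,a)$ and $H(t,y_1,a)=0$. We can write $f(t,y_2)-f(0,y_1)=vB_1+tB_2$ with $B_i\in k[t,y_1,y_2]$. Then \eqref{Eq:rel} becomes $a^2+aB_1+B_2=0$, whence $|a|\le1$. So all the series above converge at $(t,y_1,a)$, and
\[
s=\frac{a+\beta(t,y_1)}{u(t,y_1)}\in\widehat\cK\qquad\text{satisfies}\qquad s^2=D^*(t,y_1).
\]
The field $k((t))(y_1,s)$ is dense in $\widehat\cK$, because its closure contains $a=su-\beta$. Embed $\Omega_0$ in an algebraic closure of $\widehat\cK$. The residue field of $\Omega_0(y_1,s)$ then contains $k(E)$, so $\Omega_0(y_1,s)$ is the function field of a component of $\mathcal H$. Its residue field has genus at least that of $E$.

If $\mathcal H$ is reducible, its components are rational, and Theorem \ref{Th:genus} shows that every such $E$ is rational. Otherwise $\mathcal H$ has genus at most $m-1$. Each $E$ then gives an absolute value on its function field, from which the absolute value on $k(t,y_1,a)$ is recovered through $a=su-\beta$. Distinct components therefore give distinct absolute values, and Theorem \ref{Th:genus} applies.
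\end{proof}

\begin{proposition}\label{Prop:B}
Under \eqref{Eq:hyp} and \eqref{Eq:zero}, the Albanese variety of $\cX$ has dimension at most $m-1$, and $\mO_4(f)$ is not an ovoid.
\end{proposition}

\begin{proof}
Let $\cX\to\mathcal A$ be the Albanese map. Let $\mathcal A_0\subset\mathcal A$ be the sum of the images of the Jacobians of the normalized components of the fibre $t=0$. By Propositions \ref{Prop:outer} and \ref{Prop:inner}, $\dim\mathcal A_0\le m-1$.

The map $\alpha:\cX\to\mathcal A/\mathcal A_0$ is constant on each of these components. The pull-back under $\alpha$ of an ample divisor is therefore nef and of degree zero on one fibre of $t$. So it has degree zero on every component of every fibre, and $\alpha$ contracts all the fibres. Hence $\alpha$ factors through $\mathbb P^1$ and is constant. Since $\cX$ generates $\mathcal A$, we get $\mathcal A=\mathcal A_0$.

Suppose that $\mO_4(f)$ is an ovoid. By \eqref{Eq:ovoid}, the only zeros of $G$ in $\fq^3$ are the $q$ points with $T=0$ and $Y_1=Y_2$. Apply Lemma \ref{Lemma:count} to $\cV$, with $\delta=d+1$ and $g\le m-1\le d-2$. This gives
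\[
q\le2(d-2)\sqrt q+(d+2)^3 .
\]
However, $q\ge2(d+2)^3>16(d-2)^2$. So the first term on the right is less than $q/2$ and the second is at most $q/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\mO_4(f)$ be an ovoid. If $n\ge3$, then (A), (B) and (C) are excluded by Propositions \ref{Prop:A}, \ref{Prop:B} and \ref{Prop:C} respectively. So each of the four conditions implies $n\le2$, and Proposition \ref{Prop:small} applies.
\end{proof}

\section{Two consequences of the main theorem}\label{Sec:Cons}

The first consequence concerns the least degree of an ovoid that is not an elliptic quadric.

\begin{corollary}
Let $\mO_4(f)$ be an ovoid of $Q(4,p^h)$. It is an elliptic quadric in each of the following cases:
\begin{enumerate}
\item $h\ge4$ and $d<p$;
\item $h\le3$ and $d\le(q/2)^{1/3}-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $q>d^4$, so (A) holds. In the second case $n\le d<p$, so (B) or (D) holds. In both cases $d<p$, which rules out the Kantor ovoids.
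\end{proof}

For $p$ odd and $h>1$ there is a Kantor ovoid with $d=p$. So for $p$ odd the first bound is sharp, and for $h=3$ the second is asymptotically sharp up to the factor $2^{1/3}$.

The second consequence describes the shape of any new ovoid in the cubic range.

\begin{corollary}\label{Cor:shape}
Let $q\ge2(d+2)^3$, and let $\mO_4(f)$ be an ovoid which is neither an elliptic quadric nor a Kantor ovoid. Then $d>q^{1/4}$, $p$ divides $n$, and
\[
f(X,Y)=g(X,Y^p)+r(X,Y)
\]
for polynomials $g,r$ with $\deg_Yr\le1$ if $p=2$, and $\deg_Yr<\frac{p+1}{2p}\,n+1$ if $p>2$.
\end{corollary}

\begin{proof}
Let $r$ be the sum of the terms $c_j(X)Y^j$ with $p\nmid j$. Then $r=0$ or $\deg_Yr=m+1$. Apply the Main Theorem and, for $p=2$, Proposition \ref{Prop:C}.
\end{proof}

We have not been able to exclude the polynomials of Corollary \ref{Cor:shape}. For them the estimates \eqref{Eq:taylor} are not available, and we have no bound for the genera of the corresponding components that is good enough. All the ovoids of Table \ref{Table} have $f_Y=0$, so they are of this type, although their degrees are larger. Whether $q\ge Cd^2$ always forces an elliptic quadric or a Kantor ovoid remains open.

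\end{document}
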